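\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}

\title{The smallest incidence theorems that are not absolute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An incidence theorem of plane projective geometry is absolute if it remains true over every commutative ring. K\"uhne and Larson found an incidence theorem on $13$ distinct points that is not absolute. We give one on $10$ distinct points and prove that $10$ is the minimum. For statements that are only required to hold over one algebraically closed field, the corresponding minimum is again $10$, except in characteristic $3$, where it is $9$. When points are allowed to coincide, the smallest incidence theorem that is not absolute has $5$ points. No proof uses a computer.
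\end{abstract}

\maketitle

\section{Introduction}

An incidence theorem derives one collinearity from others. Since collinearity is the vanishing of a determinant, such a theorem can be tested over any commutative ring, and it may fail there even though it holds over every field. In this paper, we determine how many points are needed for this to happen. We start with the definitions, which are due to K\"uhne and Larson \cite[Definitions 1.1 and 1.3]{KL}.

All rings are commutative. A \emph{point} over a ring $A$ is a vector in $A^3$ whose entries generate the unit ideal. Two points $p,q$ are \emph{distinct} if the entries of $p\times q$ generate the unit ideal, that is, if $p$ and $q$ are linearly independent modulo every maximal ideal. The \emph{bracket} $[p,q,r]$ is the determinant with columns $p,q,r$.

\begin{definition}\label{def:statement}
An \emph{incidence statement} on $n$ points consists of some pairs and triples in $\{1,\dotsc,n\}$ called \emph{nondegeneracy conditions}, some triples called \emph{collinearity conditions}, and a triple $\{a,b,c\}$ called the \emph{conclusion}. It \emph{holds over $A$} if $[p_a,p_b,p_c]=0$ for all points $p_1,\dotsc,p_n$ over $A$ such that
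\begin{enumerate}
\item $p_i$ and $p_j$ are distinct for each nondegeneracy condition $\{i,j\}$,
\item $[p_i,p_j,p_k]$ is a unit for each nondegeneracy condition $\{i,j,k\}$, and
\item $[p_i,p_j,p_k]=0$ for each collinearity condition $\{i,j,k\}$.
\end{enumerate}
It is an \emph{incidence theorem} if it holds over every field, and it is \emph{absolute} if it holds over every ring. It is a statement \emph{on $n$ distinct points} if every pair is a nondegeneracy condition.
\end{definition}

The motivation comes from the ``master theorem'' of Fomin and Pylyavskyy \cite{FP}, which produces incidence theorems from tilings of surfaces; see also \cite{PS}. K\"uhne and Larson proved that the theorem generated by a tiling is always absolute \cite[Theorem 1.5]{KL}. They then exhibited an incidence theorem on $13$ distinct points, with $20$ collinearity conditions, that is not absolute \cite[Theorem 1.6]{KL}. We know of no smaller example in the literature. Our first result is an example of the same form with $10$ points and $10$ collinearity conditions.

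\begin{theorem}\label{thm:ten}
Let $p_1,\dotsc,p_{10}$ be distinct points in the projective plane over a field, and suppose that the triples
\begin{equation}\label{eq:ten}
\begin{gathered}
\{1,2,5\},\ \{2,3,6\},\ \{1,3,7\},\ \{1,4,8\},\ \{2,4,9\},\ \{3,4,10\},\\
\{5,7,8\},\ \{5,6,9\},\ \{6,7,10\},\ \{8,9,10\}
\end{gathered}
\end{equation}
are collinear. Then $p_5$, $p_6$, and $p_7$ are collinear. This incidence theorem fails over every non-reduced ring that contains $1/6$ or a field with at least five elements. In particular, it is not absolute.
\end{theorem}

Figure~\ref{fig:ten} shows a configuration satisfying the hypotheses. Over $\mathbb{Q}[\varepsilon]/(\varepsilon^2)$, the columns of
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
1&0&0&1&-1&0&1&-2+\varepsilon&1&1\\
0&1&0&1&1&-1&0&1&-2&1\\
0&0&1&1&0&1&-1-\varepsilon&1&1&-2-\varepsilon
\end{pmatrix}
\end{equation}
are distinct and satisfy \eqref{eq:ten}, while $[p_5,p_6,p_7]=-\varepsilon$.

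\begin{figure}[hbt]
\begin{tikzpicture}[scale=.75]
\coordinate (P1) at (0,5);
\coordinate (P2) at (-1,2);
\coordinate (P3) at (2,1);
\coordinate (P4) at (0,2.6);
\coordinate (P5) at (-1.6667,0);
\coordinate (P6) at (5,0);
\coordinate (P7) at (2.5,0);
\coordinate (P8) at (0,0);
\coordinate (P9) at (-4.3333,0);
\coordinate (P10) at (3.25,0);
\draw[thick] (P1)--(P5) (P2)--(P6) (P1)--(P7) (P1)--(P8) (P4)--(P9) (P4)--(P10) (P9)--(P6);
\foreach \i in {1,...,10} \fill (P\i) circle (2.5pt);
\foreach \i in {5,...,10} \node[below] at (P\i) {$\i$};
\node[above] at (P1) {$1$};
\node[above left] at (P2) {$2$};
\node[above right] at (P3) {$3$};
\node[above right] at (P4) {$4$};
\end{tikzpicture}
\caption{A configuration satisfying \eqref{eq:ten}. Over a field, the last four triples always span the same line.}
\label{fig:ten}
\end{figure}

Our main result is that the number $10$ cannot be lowered.

\begin{theorem}\label{thm:nine}
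Every incidence theorem on at most $9$ distinct points is absolute.
\end{theorem}

Here any set of triples may be among the nondegeneracy conditions, and rings of positive or mixed characteristic are included. One can also ask about the larger class of statements that hold over one given field, such as $\mathbb{C}$. For algebraically closed fields, the same method gives a complete answer.

\begin{theorem}\label{thm:fixed}
Let $\kk$ be an algebraically closed field. The least $n$ for which some incidence statement on $n$ distinct points holds over $\kk$ but fails over a $\kk$-algebra is $10$ if $\operatorname{char}\kk\neq 3$, and is $9$ if $\operatorname{char}\kk=3$.
\end{theorem}

Definition~\ref{def:statement} also permits statements in which points may coincide. This allows smaller and more degenerate examples.

\begin{theorem}\label{thm:five}
The least number of points in an incidence theorem that is not absolute is $5$. For each field $\kk$, the least number of points in an incidence theorem that fails over $\kk[\varepsilon]/(\varepsilon^2)$ is $6$. There is an incidence theorem on $6$ points that holds over a ring $A$ if and only if $A$ is reduced.
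\end{theorem}

After some preparation in Section~\ref{sec:local}, we prove Theorem~\ref{thm:nine} in Section~\ref{sec:nine}. We show there that the pattern of vanishing brackets of at most nine distinct points over a local ring can always be reproduced over a field. Theorems~\ref{thm:ten} and~\ref{thm:fixed} are proved in Section~\ref{sec:ten}, and Theorem~\ref{thm:five} in Section~\ref{sec:five}.

\medskip

The example in Theorem~\ref{thm:ten} has a classical source. The triples \eqref{eq:ten} form the \emph{anti-Pappian} configuration, the one $10_3$ configuration that cannot be drawn with distinct points and distinct lines over any field. Its non-realizability goes back to Schroeter \cite{Schroeter} and Lauffer \cite{Lauffer}; see also \cite{Glynn99,Grunbaum}. The assertion of Theorem~\ref{thm:ten} about fields is essentially this fact. We observe that the equation that obstructs the configuration is the square of a bracket, so that the obstruction disappears to first order.

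\begin{remark}
Corey and Luber \cite{CL} showed, with computer assistance, that complex realization spaces of rank $3$ matroids on at most $11$ elements are smooth. The example of \cite{KL} is built from a $12$-element matroid of theirs whose realization space is non-reduced. Further non-reduced realization spaces, on more points, are constructed in \cite{Roy}. The result of \cite{CL} neither contradicts Theorem~\ref{thm:ten} nor implies Theorem~\ref{thm:nine}. On a realization space every bracket is zero or a unit, whereas here a bracket may be nilpotent and nonzero.
\end{remark}

\begin{remark}
The example of \cite{KL} has a feature that ours lacks: in its underlying real configuration, the conclusion is the only collinear triple besides the hypotheses. We do not determine the least size of an example with this additional feature. By Theorem~\ref{thm:nine}, it lies between $10$ and $13$.
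\end{remark}

\section{Configurations over local rings}\label{sec:local}

In this section and the next, $\Lambda$ is either $\mathbb{Z}$ or a prime field, and all rings, fields, and schemes are over $\Lambda$. Only $\Lambda=\mathbb{Z}$ is needed for Theorem~\ref{thm:nine}. Dimension means Krull dimension. We abbreviate $\{i,j,k\}$ to $ijk$.

Let $A$ be a local ring with maximal ideal $\mm$. Two distinct points $p,q$ over $A$ extend to a basis of $A^3$. Hence $[p,q,r]=0$ if and only if $r$ belongs to the \emph{line} $Ap+Aq$, and any two distinct points of this line generate it. Two lines are \emph{distinct} if their reductions modulo $\mm$ differ. In that case they have exactly one common point, up to a unit.

\begin{definition}
A \emph{linear space} $N$ is a finite set with a family of subsets, called \emph{blocks}, such that each block has at least three elements and two blocks share at most one element. A \emph{realization} of $N$ over $A$ is a family $(p_i)_{i\in N}$ of pairwise distinct points over $A$ such that $[p_i,p_j,p_k]=0$ if and only if the triple $ijk$ lies in a block.
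\end{definition}

We stress that the other brackets of a realization need not be units. By the preceding paragraph, every finite family of pairwise distinct points over $A$ realizes a unique linear space.

The \emph{degree} $\deg_N(e)$ is the number of blocks containing $e$. A \emph{subspace} is a subset that contains every block which it meets at least twice. For a subset $S$, the blocks of the \emph{restriction} $N|S$ are the intersections of blocks with $S$ that have at least three elements. We write $N\setminus e$ for the restriction to the complement of $e$. Set
\[
d(N)=2|N|-\sum_{\text{blocks }B}(|B|-2)+\dim\Lambda,
\]
so that
\begin{equation}\label{eq:d}
d(N\setminus e)=d(N)+\deg_N(e)-2.
\end{equation}

Let $W(N)$ be the locally closed subscheme of $(\mathbb{P}^2_\Lambda)^{|N|}$ on which the points are pairwise distinct, the bracket of each triple in a block vanishes, and different blocks span distinct lines. Let $R(N)\subseteq W(N)$ be the open subscheme on which all other brackets are invertible. The points of $R(N)$ with values in a field are the realizations of $N$ over that field, up to scaling.

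We first treat elements of degree at most two. Removing such elements is a standard reduction; see \cite{Glynn88,CL,IKKLPW}.

\begin{lemma}\label{lem:smooth}
If $\deg_N(e)\le 2$, then the projection $W(N)\to W(N\setminus e)$ is smooth of relative dimension $2-\deg_N(e)$.
\end{lemma}

\begin{proof}
For each block $B$ containing $e$, the points indexed by $B\setminus\{e\}$ span a line over $W(N\setminus e)$. The only new closed conditions in $W(N)$ say that $p_e$ lies on these lines. In degree $0$ or $1$, the scheme $W(N)$ is therefore open in a $\mathbb{P}^2$-bundle or a $\mathbb{P}^1$-bundle over $W(N\setminus e)$. In degree $2$, the two lines are required to be distinct, so they determine $p_e$ and the projection is an open immersion.
\end{proof}

We use the classical fact that the only $7_3$ configuration is the Fano plane and the only $8_3$ configuration is the M\"obius--Kantor configuration \cite[Chapter 2]{Grunbaum}. Here an $n_3$ configuration is a linear space on $n$ elements in which all blocks have size three and all degrees equal three. The blocks of these two configurations are, respectively,
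\begin{gather}
125,\ 345,\ 136,\ 246,\ 147,\ 237,\ 567,\label{eq:fano}\\
125,\ 345,\ 136,\ 237,\ 467,\ 148,\ 268,\ 578.\label{eq:mk}
\end{gather}
Set $f(N)=1$ if $\Lambda=\mathbb{F}_2$ and some restriction of $N$ is a Fano plane, and set $f(N)=0$ otherwise.

Suppose that $N$ has the blocks $125$, $345$, and $136$, and consider a point of $W(N)$ with values in a local ring. No three of $p_1,\dotsc,p_4$ are collinear modulo $\mm$, since otherwise $125$ and $345$ would span the same line there. After a unique projective transformation, we have
\begin{equation}\label{eq:frame}
\begin{gathered}
p_1=(1,0,0),\quad p_2=(0,1,0),\quad p_3=(0,0,1),\\
p_4=(1,1,1),\quad p_5=(1,1,0),\quad p_6=(1,0,x)
\end{gathered}
\end{equation}
up to units, for a unique $x$.

\begin{lemma}\label{lem:eight}
Suppose that $|N|\le 8$, and that $|N|\le 7$ if $\Lambda=\mathbb{F}_3$. Then $W(N)$ is regular, and each of its irreducible components has dimension $d(N)+f(N)$. The same holds for $R(N)$.
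\end{lemma}

\begin{proof}
It suffices to treat $W(N)$. We use induction on $|N|$, starting from $W(\emptyset)=\Spec\Lambda$. An element $e$ of degree at most two lies in no Fano restriction, so $f(N)=f(N\setminus e)$. If there is such an element, we conclude by Lemma~\ref{lem:smooth} and \eqref{eq:d}.

Now let all degrees be at least three. If a block $B$ had four or more elements, then at least eight other blocks would meet it. Each would contain its own pair of elements outside $B$, but there are at most six such pairs. So all blocks have size three. It follows that all degrees equal three, and that $N$ is \eqref{eq:fano} or \eqref{eq:mk}.

Use the coordinates \eqref{eq:frame}. For \eqref{eq:fano}, the first six blocks give $x=1$ and $p_7=(0,1,1)$, and then
\begin{equation}\label{eq:two}
[p_5,p_6,p_7]=-2.
\end{equation}
For \eqref{eq:mk}, the first seven blocks give
\begin{equation}\label{eq:mkcoords}
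p_7=(0,1,1-x),\qquad p_8=(1,x,x),\qquad [p_5,p_7,p_8]=x^2-x+1.
\end{equation}
Thus $W(N)$ is open in $\PGL_3\times\Spec\Lambda/(2)$ or in $\PGL_3\times\Spec\Lambda[x]/(x^2-x+1)$. The first scheme is empty or regular of pure dimension $8$, and when it is nonempty we have $d(N)+f(N)=8$. The second has pure dimension $8+\dim\Lambda=d(N)$. It is regular because $\mathbb{Z}[x]/(x^2-x+1)$ is a Dedekind domain and $x^2-x+1$ is separable outside characteristic $3$.
\end{proof}

A realization over $A$ need not define a point of $W(N)$, because the lines of two blocks may agree modulo $\mm$. This happens in \eqref{eq:matrix}. The next two results remove this difficulty for the linear spaces that we will need.

\begin{definition}
A nonempty linear space is \emph{tight} if every element has degree at least two and no block contains two elements of degree exactly two.
\end{definition}

\begin{lemma}\label{lem:subspace}
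If $N$ is tight and $|N|\le 9$, then no proper subspace of $N$ contains two blocks.
\end{lemma}

\begin{proof}
Let $S$ be such a subspace, with complement $U$. Then $|S|\ge5$ and $1\le|U|\le4$. A block not contained in $S$ has at most one element in $S$, so it has at least two in $U$. In particular, each element of $U$ has degree at most $|U|-1$. If $|U|\le3$, then every element of $U$ has degree two and some block contains two of them, contradicting tightness.

Hence $|U|=4$ and $|S|=5$. Then $S$ is the union of two blocks of size three, and it contains no third block. There are at most $\binom42=6$ other blocks, each meeting $S$ at most once. So the degrees of the elements of $S$ sum to at most $12$. By tightness, at most two elements of $S$ have degree two, so this sum is at least $13$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:tight}
Let $N$ be tight with $|N|\le9$, and suppose that $N$ has a realization over a local ring $A$.
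\begin{enumerate}
\item Over some local quotient $A'$ of $A$, there is a realization of $N$ that defines an $A'$-point of $W(N)$.
\item If $W(N)$ is regular, then $N$ has a realization over a field.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(p_i)$ be the realization. Choose two blocks through an element $a$, and choose elements $b,c\neq a$, one from each block. Let $P$ be the matrix with columns $p_a,p_b,p_c$. Its determinant $D$ is nonzero, since $abc$ lies in no block. The set of $i$ for which $p_i$ lies in the image of $P$ is a subspace containing both blocks, so it is all of $N$ by Lemma~\ref{lem:subspace}.

Write $p_i=Pq_i$, taking $q_a,q_b,q_c$ to be the standard basis. The $q_i$ are pairwise linearly independent modulo $\mm$, because the $p_i$ are. Moreover,
\[
[p_i,p_j,p_k]=D\,[q_i,q_j,q_k].
\]
Hence the images of the $q_i$ realize $N$ over the local ring $A'=A/\operatorname{ann}(D)$. Suppose that two blocks span the same line modulo $\mm$ in this new realization. The set of $i$ for which $q_i$ lies on this line modulo $\mm$ is a subspace containing both blocks. It is proper, as it cannot contain all of $a,b,c$. This contradicts Lemma~\ref{lem:subspace} and proves (1).

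For (2), the morphism $\Spec A'\to W(N)$ factors through the spectrum of a local ring $\mathcal{O}$ of $W(N)$. The bracket of a triple that lies in no block is nonzero in $A'$, so it is nonzero in $\mathcal{O}$. Since $\mathcal{O}$ is regular, it is a domain, and we obtain a realization over its field of fractions.
\end{proof}

\section{Incidence theorems on nine distinct points are absolute}\label{sec:nine}

\begin{theorem}\label{thm:realize}
Let $N$ be a linear space with $|N|\le9$, and with $|N|\le8$ if $\Lambda=\mathbb{F}_3$. If $N$ has a realization over a local $\Lambda$-algebra, then it has a realization over a field that is a $\Lambda$-algebra.
\end{theorem}

The hypothesis cannot be dropped, as the non-Pappus configuration on nine points has no realization over a field.

\begin{proof}
We use induction on $|N|$, the empty case being trivial. So we may assume that every proper restriction of $N$ has a realization over a field.

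\smallskip
\emph{Case 1: some element $e$ has degree at most one.} Realize $N\setminus e$ over a field, which we may take to be infinite. If $e$ lies in a block $B$, choose $p_e$ to be a general point of the line spanned by $B\setminus\{e\}$. Otherwise, choose a general point of the plane.

\smallskip
\emph{Case 2: some element $e$ has degree two.} By Lemmas~\ref{lem:smooth} and~\ref{lem:eight}, $W(N)$ is regular. We will show that $N$ either has a realization over a field or is tight. By Proposition~\ref{prop:tight}(2), this suffices.

Let $B_1,B_2$ be the blocks through $e$, and let $V$ be an irreducible component of the nonempty regular scheme $R(N\setminus e)$. On $V$, the disjoint sets $B_1\setminus\{e\}$ and $B_2\setminus\{e\}$ span distinct lines, and each line contains no further point of the configuration. Their intersection $p_e$ is therefore distinct from all the other points. Let $M$ be the linear space realized by this enlarged configuration at the generic point of $V$. Then $M\setminus e=N\setminus e$, and $B_1,B_2$ are blocks of $M$. We recover $N$ from $M$ by removing $e$ from all its other blocks and discarding any block that is left with two elements. If $M=N$, we are done, so assume that $\deg_M(e)\ge3$.

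A dense open subset of $V$ embeds in $R(M)$. By Lemma~\ref{lem:eight} and \eqref{eq:d},
\[
\dim R(M)\ge d(M)+\deg_M(e)-2+f(M\setminus e).
\]
For any element $g$, the fibers of $R(M)\to R(M\setminus g)$ have dimension at most $\max(0,2-\deg_M(g))$. Applying Lemma~\ref{lem:eight} and \eqref{eq:d} again gives
\[
\dim R(M)\le d(M)+\max(\deg_M(g),2)-2+f(M\setminus g).
\]
Therefore
\begin{equation}\label{eq:degrees}
\deg_M(e)+f(M\setminus e)\le\max(\deg_M(g),2)+f(M\setminus g).
\end{equation}

We claim that $f(M\setminus g)\le f(M\setminus e)$. If not, then $\Lambda=\mathbb{F}_2$ and there is a set $F$, with $e\in F$ and $g\notin F$, such that $M|F$ is a Fano plane. Since any two blocks of a Fano plane intersect, at most one block through $g$ meets $F$ in two or more elements. Since $|M|\le9$, at most one block through $g$ contains a second element outside $F$. So $\deg_M(g)\le2$, and \eqref{eq:degrees} forces $\deg_M(e)=3$. The three blocks of $M$ through $e$ then restrict to blocks of $M|F$, and $N|F$ is a Fano plane with one block removed. By \eqref{eq:two}, this proper restriction of $N$ has no realization over a field of characteristic $2$. This contradicts the induction hypothesis and proves the claim.

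Now \eqref{eq:degrees} gives $\deg_M(g)\ge\deg_M(e)\ge 3$ for all $g$. In passing from $M$ to $N$, each $g\neq e$ loses at most one block. If $\deg_M(e)\ge4$, then every $g\ne e$ has degree at least three in $N$, so $N$ is tight. If $\deg_M(e)=3$, then exactly one block $B$ of $M$ is altered. When $|B|\ge4$, only the degree of $e$ changes. When $|B|=3$, all elements of degree two in $N$ belong to $B$, and no block of $N$ contains two elements of $B$. In both situations $N$ is tight.

\smallskip
\emph{Case 3: all degrees are at least three.} Then $N$ is tight. By Proposition~\ref{prop:tight}(1), we may take a realization $(p_i)$ over a local ring $A$ that defines a point of $W(N)$. If its reduction modulo $\mm$ realizes $N$, we are done. Otherwise, some triple $T$ that lies in no block is collinear modulo $\mm$.

Each element shares a block with at least six of the at most eight other elements. Suppose that a block $B$ contains two elements of $T$. Then the third element of $T$ shares a block $B'$ with some element of $B$, and $B$ and $B'$ span the same line modulo $\mm$. This is impossible on $W(N)$. So no two elements of $T$ share a block. It follows that $|N|=9$, so $\Lambda\neq\mathbb{F}_3$. It also follows that each element of $T$ lies in exactly three blocks, which define a perfect matching of the six elements outside $T$.

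These three matchings are disjoint, and any two of them form a hexagon. Label the elements so that $T=567$ and the blocks through $5$ and $6$ are
\[
125,\ 345,\ 589,\qquad 136,\ 468,\ 269.
\]
The hexagon is $1,2,9,8,4,3$. The third matching uses either one or three of its long diagonals $18$, $24$, $39$. After rotating the hexagon by an even number of steps, the blocks through $7$ are
\[
\text{(a)}\quad 147,\ 278,\ 379\qquad\text{or}\qquad\text{(b)}\quad 178,\ 247,\ 379.
\]

In (a), the unused pairs outside $T$ form the cycle $1,8,3,2,4,9$, so $N$ has no further block. In the coordinates \eqref{eq:frame} on $W(N)$, the blocks other than $589$ give
\[
p_7=(y,1,1),\qquad p_8=(y-xy,\,1-xy,\,1-x),\qquad p_9=(y,1,xy).
\]
Then $[p_5,p_8,p_9]=(1-y)(xy+x-1)$, and $1-y$ is a unit because $p_4$ and $p_7$ are distinct. So $W(N)$ is open in the regular scheme $\PGL_3\times\Spec\Lambda[x,y]/(x(y+1)-1)$, and Proposition~\ref{prop:tight}(2) applies.

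In (b), the only possible further blocks are $149$ and $238$. Suppose that both occur. Let $N_0$ be the linear space with blocks
\[
149,\ 238,\ 125,\ 345,\ 269,\ 468,\ 379,\ 178.
\]
On $W(N_0)$, the vertices of the hexagon $p_1,p_2,p_9,p_3,p_4,p_8$ lie alternately on two lines, and its opposite sides meet at $p_5,p_6,p_7$. By Pappus's theorem over fields, $[p_5,p_6,p_7]$ vanishes at every point of $W(N_0)$. The element $5$ has degree two in $N_0$, so $W(N_0)$ is reduced by Lemmas~\ref{lem:smooth} and~\ref{lem:eight}. Hence this bracket is zero on $W(N_0)$ and on its subscheme $W(N)$. It is then zero in $A$, although $T$ lies in no block. This is a contradiction.

So at most one of $149$ and $238$ is a block, and we realize $N$ directly. The nine blocks meeting $T$ form a Latin square of order three on the groups $149$, $238$, $567$. We can therefore index each group by $\mathbb{Z}/3$ so that these blocks are the transversal triples whose indices sum to zero. Take a field containing a primitive cube root of unity $\omega$ and independent transcendentals $s,t$. Three points $(u,u^2,1-u^3)$ with different nonzero parameters $u_1,u_2,u_3$ are pairwise distinct, and their bracket is a Vandermonde determinant times $1-u_1u_2u_3$. Give the three groups the parameters
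\[
s\omega^i,\qquad t\omega^j,\qquad (st)^{-1}\omega^k\qquad (i,j,k\in\mathbb{Z}/3).
\]
This realizes $N$ if no group is a block. If one group is a block, we list it first and put $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
Let $p_1,\dotsc,p_n$ satisfy the hypotheses of the incidence theorem over a ring $A$. The hypotheses are preserved by localization, and an element of $A$ is zero if it is zero in the localization at every maximal ideal. So we may assume that $A$ is local. Let $N$ be the linear space realized by the $p_i$. Every collinearity condition lies in a block of $N$, and no nondegeneracy triple does. Theorem~\ref{thm:realize} with $\Lambda=\mathbb{Z}$ gives a realization of $N$ over a field. It satisfies the hypotheses of the incidence theorem, so it satisfies the conclusion. Thus the conclusion lies in a block of $N$, which means that its bracket is zero in $A$.
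\end{proof}

\section{Proofs of Theorems~\ref{thm:ten} and~\ref{thm:fixed}}\label{sec:ten}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
We begin with a computation over an arbitrary ring. Let $p_1,\dotsc,p_4$ be as in \eqref{eq:frame}. For units $a,b,c$, set
\begin{equation}\label{eq:param}
\begin{aligned}
p_5&=(-a,1,0), &\qquad p_8&=p_5-c^{-1}p_7=(-a-c^{-1},\,1,\,1),\\
p_6&=(0,-b,1), & p_9&=p_6-a^{-1}p_5=(1,\,-b-a^{-1},\,1),\\
p_7&=(1,0,-c), & p_{10}&=p_7-b^{-1}p_6=(1,\,1,\,-c-b^{-1}).
\end{aligned}
\end{equation}
The first nine triples in \eqref{eq:ten} have bracket zero, and $[p_5,p_6,p_7]=1-abc$. The matrix expressing $p_8,p_9,p_{10}$ in terms of $p_5,p_6,p_7$ has determinant $1-(abc)^{-1}$. Therefore
\begin{equation}\label{eq:square}
[p_8,p_9,p_{10}]=-(abc)^{-1}\,[p_5,p_6,p_7]^2.
\end{equation}

Now take distinct points over a field that satisfy \eqref{eq:ten}. If $p_1,p_2,p_3$ lie on a line, then this line contains $p_5,p_6,p_7$, then $p_8,p_9,p_{10}$, and finally $p_4$. Every permutation of $\{1,2,3,4\}$ extends to a symmetry of \eqref{eq:ten}. So if any three of $p_1,\dotsc,p_4$ are collinear, then all ten points are, and the conclusion holds.

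Otherwise, we may take $p_1,\dotsc,p_4$ as in \eqref{eq:frame}. Each of $p_5,p_6,p_7$ lies on a side of the coordinate triangle and is not a vertex, so it has the form \eqref{eq:param} with $abc\neq0$. The line $p_5p_7$ does not contain $p_1$, so it meets $p_1p_4$ in a single point. Hence $p_8$ is as in \eqref{eq:param}, and similarly so are $p_9$ and $p_{10}$. Since $[p_8,p_9,p_{10}]=0$, equation \eqref{eq:square} gives $[p_5,p_6,p_7]=0$.

Finally, let $A$ be a ring as in the statement. As $A$ is non-reduced, it has an element $\varepsilon\neq0$ with $\varepsilon^2=0$. Choose $a,b\in A$ such that
\[
ab(1+a)(1+b)(1+ab)(1+a+ab)
\]
is a unit. If $6$ is a unit, take $a=b=1$. In a field with at least five elements, take any $a\neq0,-1$; then at most four values of $b$ are excluded. Put $c=(1+\varepsilon)/(ab)$ in \eqref{eq:param}. Then $[p_5,p_6,p_7]=-\varepsilon\neq0$, and all ten collinearity conditions hold by \eqref{eq:square}.

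It remains to check that the points are distinct. Modulo any maximal ideal, the three nonconstant coordinates of $p_8,p_9,p_{10}$ are $-a(1+b)$, $-(1+ab)/a$, and $-(1+a)/(ab)$. None of them is $0$ or $1$. So $p_4,p_8,p_9,p_{10}$ are distinct and have no zero coordinate, and the other six points are distinguished by the positions of their zeros. The choice $a=b=1$ gives \eqref{eq:matrix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\Lambda$ be the prime field of $\kk$. If a linear space $N$ has a realization over a field containing $\Lambda$, then $R(N)$ is a nonempty $\Lambda$-scheme of finite type, so $N$ has a realization over $\kk$. The lower bounds now follow from Theorem~\ref{thm:realize} exactly as in the proof of Theorem~\ref{thm:nine}. Theorem~\ref{thm:ten} gives the upper bound $10$ in every characteristic.

Suppose that $\operatorname{char}\kk=3$. Consider the statement on nine distinct points with nondegeneracy triples $123$, $124$, $134$, $234$, with collinearity conditions \eqref{eq:mk} together with $129$ and $469$, and with conclusion $389$. Over a local $\kk$-algebra, the hypotheses give the coordinates \eqref{eq:frame} and \eqref{eq:mkcoords}, as well as $p_9=(x-1,x,0)$. We have
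\[
[p_5,p_7,p_8]=x^2-x+1=(x-2)^2,\qquad [p_3,p_8,p_9]=x(2-x).
\]
So the statement holds over $\kk$. Over $\kk[\varepsilon]/(\varepsilon^2)$, the choice $x=2+\varepsilon$ gives nine distinct points that satisfy the hypotheses but not the conclusion.
\end{proof}

\section{Incidence theorems in which points may coincide}\label{sec:five}

We give the two examples needed for Theorem~\ref{thm:five} and then prove that they are as small as possible.

\begin{example}\label{ex:five}
Take five points, no nondegeneracy conditions, the collinearity conditions
\[
123,\ 234,\ 345,\ 145,\ 125,
\]
and the conclusion $135$. Suppose that the hypotheses hold over a field and that $p_1,p_3,p_5$ are not collinear. Then $123$ and $125$ force $p_2=p_1$ in the projective plane, while $345$ and $145$ force $p_4=p_5$. Now $234$ says that $p_1,p_3,p_5$ are collinear, a contradiction. So this is an incidence theorem.

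Over $\mathbb{Z}[a,b]/(a^2,b^2)$, the columns of
\[
\begin{pmatrix}a&a+b&0&0&0\\0&0&b&a&0\\1&1&1&1&1\end{pmatrix}
\]
satisfy the hypotheses, since the five brackets are $b^2$, $a^2-b^2$, $0$, $a^2$, $0$ up to sign. But $[p_1,p_3,p_5]=ab\neq0$, so the theorem is not absolute.
\end{example}

\begin{example}\label{ex:six}
Take six points, the nondegeneracy conditions $145$ and $146$, the collinearity conditions $123$, $124$, $135$, $236$, and the conclusion $125$. Suppose that the hypotheses hold over a field and that $p_1,p_2$ span a line $\ell$. Then $\ell$ contains $p_3$ and $p_4$, so it contains neither $p_5$ nor $p_6$. Now $135$ forces $p_3=p_1$, and $236$ puts $p_6$ on $\ell$, a contradiction. So $p_1=p_2$, and the conclusion holds.

If $\varepsilon\neq0$ and $\varepsilon^2=0$ in a ring $A$, then the columns of
\[
\begin{pmatrix}0&\varepsilon&0&1&0&1\\0&0&\varepsilon&0&1&-1\\1&1&1&0&0&0\end{pmatrix}
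\]
satisfy the hypotheses, and $[p_1,p_2,p_5]=\varepsilon$. So this incidence theorem fails over every non-reduced ring. Like any incidence theorem, it holds over every reduced ring, because such a ring embeds in a product of fields.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Only the two lower bounds remain. Adding a point that appears in no condition does not affect whether a statement holds. So it is enough to treat exactly four points for the first bound and exactly five for the second.

Consider an incidence theorem on four points with conclusion $123$, and points satisfying its hypotheses over a local ring. In particular, no triple is both a collinearity condition and a nondegeneracy condition. We may assume that $123$ is not a collinearity condition. There are at least two collinearity conditions, since otherwise four distinct points over $\mathbb{Q}$ with exactly the prescribed collinearities would be a counterexample. If there are three, then
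\[
[p_1,p_2,p_3]\,p_4=[p_4,p_2,p_3]\,p_1+[p_1,p_4,p_3]\,p_2+[p_1,p_2,p_4]\,p_3=0,
\]
and so $[p_1,p_2,p_3]=0$. If there are two, we may take them to be $124$ and $134$. Then $\{1,4\}$ must be a nondegeneracy condition, since otherwise a triangle $p_1,p_2,p_3$ with $p_4=p_1$ would be a counterexample. Hence $p_2$ and $p_3$ lie on the line spanned by $p_1$ and $p_4$, and the conclusion holds. So the theorem is absolute.

Next, consider an incidence theorem on five points, and a $3\times5$ matrix over $\kk[\varepsilon]/(\varepsilon^2)$ whose columns satisfy its hypotheses. Suppose first that the matrix has rank at most two modulo $\varepsilon$. Then no triple is a nondegeneracy condition. After row operations over $\kk$, the last row is $\varepsilon y$ with $y\in\kk^5$. Form a matrix over $\kk$ by reducing the first two rows modulo $\varepsilon$ and taking $y$ as the last row. Each bracket of the old matrix is $\varepsilon$ times the corresponding bracket of the new one. Columns that were nonzero or linearly independent modulo $\varepsilon$ remain so. Thus the new matrix satisfies the hypotheses, and the conclusion follows for both matrices.

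Suppose instead that the rank modulo $\varepsilon$ is three. After relabeling and changing coordinates, $p_1,p_2,p_3$ is the standard basis, $p_4=(x_1,x_2,x_3)$, and $p_5=(y_1,y_2,y_3)$. Up to sign, the bracket of a triple is the minor on the complementary pair of columns of
\[
\begin{pmatrix}x_1&x_2&x_3&1&0\\y_1&y_2&y_3&0&1\end{pmatrix}.
\]
Let $Z\subseteq\mathbb{A}^6_{\kk}$ be the subscheme cut out by the collinearity conditions. Over a field, any set of $2\times2$ minors of a $2\times n$ matrix of indeterminates generates a radical ideal \cite[Corollary 2.2]{HHHKR}. The product $\operatorname{GL}_2\times Z$ is an open subscheme of the scheme defined by such an ideal, namely the locus where the last two columns are independent. So $Z$ is reduced. The bracket of the conclusion vanishes at every point of the open subscheme of $Z$ where $p_4,p_5$ are nonzero and the nondegeneracy conditions hold. It is therefore zero on this subscheme, and so it is zero for the given matrix.
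\end{proof}

\begin{thebibliography}{HHH{\etalchar{+}}10}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[CL23]{CL}
D.~Corey and D.~Luber, \emph{Singular matroid realization spaces}, arXiv:2307.11915.

\bibitem[FP23]{FP}
S.~Fomin and P.~Pylyavskyy, \emph{Incidences and tilings}, arXiv:2305.07728.

\bibitem[Gly88]{Glynn88}
D.~G. Glynn, \emph{Rings of geometries II}, J. Combin. Theory Ser. A \textbf{49} (1988), 26--66.

\bibitem[Gly99]{Glynn99}
D.~G. Glynn, \emph{On the anti-Pappian $10_3$ and its construction}, Geom. Dedicata \textbf{77} (1999), 71--75.

\bibitem[Gr\"u09]{Grunbaum}
B.~Gr\"unbaum, \emph{Configurations of points and lines}, Graduate Studies in Mathematics 103, American Mathematical Society, 2009.

\bibitem[HHH+10]{HHHKR}
J.~Herzog, T.~Hibi, F.~Hreinsd\'ottir, T.~Kahle, and J.~Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. in Appl. Math. \textbf{45} (2010), 317--333.

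\bibitem[IKK+25]{IKKLPW}
K.~Isham, N.~Kaplan, S.~Kimport, R.~Lawrence, L.~Peilen, and M.~Weinreich, \emph{Configurations of 10 points and their incidence varieties}, arXiv:2507.09829.

\bibitem[KL25]{KL}
L.~K\"uhne and M.~Larson, \emph{Absolute incidence theorems and tilings}, arXiv:2512.14316.

\bibitem[Lau54]{Lauffer}
R.~Lauffer, \emph{Die nichtkonstruierbare Konfiguration $(10_3)$}, Math. Nachr. \textbf{11} (1954), 303--304.

\bibitem[PS25]{PS}
P.~Pylyavskyy and M.~Skopenkov, \emph{Incidences, tilings, and fields}, arXiv:2505.02229.

\bibitem[Roy26]{Roy}
B.~Roy, \emph{Sparse point-line incidence systems: realizability, universality, and nilpotence}, arXiv:2612.08355.

\bibitem[Sch89]{Schroeter}
H.~Schroeter, \emph{\"Uber die Bildungsweise und geometrische Construction der Configurationen $10_3$}, Nachr. Ges. Wiss. G\"ottingen (1889), 193--236.

\end{thebibliography}

\end{document}
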